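\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\eps}{\varepsilon}

\title[Hecke \(L\)-values modulo \(\ell\)]{Non-vanishing modulo \(\ell\) of Hecke \(L\)-values beyond the square root of the conductor}
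\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the critical Hecke \(L\)-values of an imaginary quadratic field that are non-zero modulo a fixed prime \(\ell\geq5\) not dividing the class number, as the character runs over those with a given conductor of large prime norm \(q\not\equiv1 \pmod \ell\). Counting zeros of elliptic functions produces about \(q^{1/2}\) such values. We show that there are at least \(q^{9/16-\eps}\). The main tool is an uncertainty principle that holds in positive characteristic: a non-degenerate solution of Manin's three-term relation over \(\F_q\) involves at least \(q^{1/4-\eps}\) multiplicative characters. It also gives \(q^{1/4-\eps}\) non-zero twisted periods for Bianchi modular symbols modulo \(\ell\), including those that come from torsion classes.
\end{abstract}

\maketitle

\section{Introduction}
Let \(K\subset\C\) be an imaginary quadratic field with ring of integers \(\OO\), class number \(h_K\) and \(w_K\) units. For an ideal \(\qq\) of prime norm \(q\geq5\), let \(\mathcal{X}(\qq)\) be the set of Hecke characters \(\theta\) modulo \(\qq\) such that
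\[
\theta((\alpha))=\bar\alpha \qquad\text{for } \alpha\equiv1 \bmod \qq .
\]
There are \(h_K(q-1)/w_K\) of them, and they play the role for \(K\) that the odd Dirichlet characters modulo \(q\) play for \(\Q\). Each has an entire \(L\)-function
\[
L(s,\theta)=\sum_{(\mathfrak a,\qq)=1}\frac{\theta(\mathfrak a)}{\Nm\mathfrak a^{s}}
\]
for which \(s=1\) is critical. Fix a prime \(\ell\geq5\), a place \(\lambda\) of \(\overline\Q\subset\C\) above \(\ell\), and a period \(\Omega\) such that the Weierstrass model of \(\C/\Omega\OO\) is defined over \(\overline\Q\) and has good reduction at \(\lambda\). By Damerell's theorem \cite{Da} the numbers \(L(1,\theta)/\Omega\) are algebraic, and they are \(\lambda\)-integral when \(q\neq\ell\). One expects a positive proportion of them to be \(\lambda\)-adic units. The moment methods that give non-vanishing over \(\C\) say nothing about this.

Most of what is known about non-vanishing modulo \(\ell\) concerns towers, in which the conductor is a growing power of a fixed prime. Washington \cite{Wa} treated Dirichlet characters, and Sinnott \cite{Si} gave a second proof through rational functions in characteristic \(\ell\). For Hecke characters there are theorems of Hida \cite{Hi}, Finis \cite{Fi}, Hsieh \cite{Hs} and Lamplugh \cite{La}, with more recent results in \cite{KL}, \cite{BHKO} and \cite{Ta}. For conductors that are not confined to a tower, Burungale and Sun \cite{BS} showed that the number of Dirichlet characters modulo \(F\) with an \(\ell\)-indivisible critical value is at least about \(F^{1/2}\), when \(\ell\nmid F\phi(F)\). This is the closest earlier work to ours. For \(\mathcal{X}(\qq)\), comparing the zeros and poles of elliptic functions leads to the same exponent \(1/2\) (see Remark \ref{rem:sqrt}). We go past it and show the following result.

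\begin{theorem}\label{thm:A}
Let \(\ell\geq5\) be a prime not dividing \(h_K\), and let \(\eps>0\). For every ideal \(\qq\) of sufficiently large prime norm \(q\not\equiv1\pmod\ell\),
\[
\#\left\{\theta\in\mathcal{X}(\qq)\;:\;\frac{L(1,\theta)}{\Omega}\not\equiv0 \bmod\lambda\right\}\;\geq\; q^{\frac9{16}-\eps}.
\]
Under the generalized Riemann hypothesis, \(\frac9{16}\) can be replaced by \(\frac58\).
\end{theorem}

There is no condition on the splitting of \(\ell\) in \(K\). The \(L\)-values are essentially the multiplicative Fourier coefficients of a weight one Eisenstein series evaluated at \(\qq\)-torsion points. Products of two such series satisfy Manin's three-term relation \cite{Ma}, a fact on which the work of Borisov and Gunnells \cite{BG} is built. The new ingredient is Theorem \ref{thm:three}, which says that a non-degenerate solution of this relation has at least \(q^{1/4-\eps}\) non-zero Fourier coefficients, uniformly in the coefficient field. Consequently, a character that is a product of two characters with non-zero coefficient is, with few exceptions, such a product in many ways.

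The same principle applies to modular symbols. Ash and Stevens \cite{AS} proved the existence of twists of a classical eigenform that do not vanish modulo \(\ell\), and Namikawa \cite{Na} extended this to imaginary quadratic fields. Kwon \cite{Kw} obtains a positive proportion of non-vanishing twists of a Bianchi eigenform in a tower, modulo each prime in a set of positive density. We obtain a power lower bound for prime conductors and a fixed \(\ell\), and we do not assume that the symbol lifts to characteristic zero. At level one it reads as follows. Squarefree levels are treated in Theorem \ref{thm:bianchi}.

\begin{theorem}\label{thm:B}
Let \(\ell\) be an odd prime and \(\eps>0\). Let \(\Phi\) be a modular symbol for \(\SL_2(\OO)\) with values in \(\overline\F_\ell\) and non-zero class in \(H^1(\SL_2(\OO),\overline\F_\ell)\). Then for all prime elements \(\pi\) of prime norm \(q\not\equiv1\pmod\ell\), outside a set of density zero, at least \(q^{1/4-\eps}\) characters \(\chi\) of \((\OO/\pi)^\times\) satisfy
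\[
\sum_{m \bmod\pi}\chi(m)\,\Phi\{m/\pi,\infty\}\neq0 .
\]
\end{theorem}

These results fall well short of the expected positive proportion, and we have no reason to think that the exponent \(1/4\) is optimal. Our proof uses that the additive group of \(\F_q\) is cyclic, so inert conductors remain open. It would also be interesting to treat the twists of a fixed Hecke character of non-trivial conductor.

The paper proceeds as follows. We first state the uncertainty principle and express the \(L\)-values through Eisenstein numbers. The principle is then proved in three steps, in Sections \ref{sec:span}, \ref{sec:local} and \ref{sec:spectrum}, and applied to Bianchi modular symbols. After that we bound the space spanned by products of Eisenstein numbers from below and deduce Theorem \ref{thm:A}. An estimate for multiplicative orders that is needed on the way is left to the last section.

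\subsection{Notations and Conventions}
\subsubsection*{Notations}
\begin{itemize}
\item[-] \(\Nm\) is the norm from \(K\) to \(\Q\), and \(\phi\) is Euler's function.
\item[-] \(\PP\) is the set of non-zero linear forms on \(\F_q^2\) up to scalars, and \([L]\in\PP\) is the class of \(L\).
\item[-] \(\bar\chi\) is the inverse of a character \(\chi\). For a set \(G\) of characters, \(G\cdot G=\{\chi\chi':\chi,\chi'\in G\}\).
\end{itemize}
\subsubsection*{Conventions}
\begin{itemize}
\item[-] Every character of \(\F_q^\times\), the trivial one included, is extended by \(\chi(0)=0\).
\item[-] The residue field of \(\lambda\) is identified with \(\overline\F_\ell\). For an abelian group of order prime to \(\ell\), complex characters are identified with their reductions.
\item[-] A random set of \(n\) points in a finite set is the set of values of \(n\) independent uniform samples.
\item[-] Implied constants may depend on \(K\), \(\ell\) and \(\eps\). In Theorem \ref{thm:three} and its proof they do not depend on the coefficient field.
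\end{itemize}

\section{Overview of three-term relations}
Here and in Sections \ref{sec:span}--\ref{sec:spectrum}, \(q\geq7\) is a prime and \(\kk\) is an algebraically closed field in which \(q(q-1)\neq0\). Fix a character \(\psi:\F_q^\times\to\kk^\times\). Let \(M\) be the space of functions \(f:\F_q^2\setminus\{0\}\to\kk\) with \(f(cz)=\psi(c)f(z)\) for \(c\in\F_q^\times\). It has dimension \(q+1\). We write \(u,v\) for the coordinates on \(\F_q^2\).

For a non-zero linear form \(L\), let \(\partial_L\subset M\) be the plane spanned by \(\psi(L)\) and the functions supported on \(\ker L\). It depends only on \([L]\). Note that
\begin{equation}\label{eq:shear}
\beta(u,v+xu)=\beta(u,v)\qquad\text{for }\beta\in\partial_u,\ x\in\F_q .
\end{equation}

\begin{definition}
A \emph{three-term system} is a finite family \((F_i)_{i\in I}\) of elements of \(M\) that vanish where \(uv=0\), with a permutation \(\tau\) of \(I\) and a map \(i\mapsto i'\) from \(I\) to itself, such that
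\begin{equation}\label{eq:three}
F_i(u,v)-F_{\tau i}(u,u+v)-F_{i'}(u+v,v)\in\partial_u+\partial_v+\partial_{u+v}
\end{equation}
for all \(i\). Its \emph{width} \(w\) is the order of \(\tau\). Each \(F_i\) has a unique expansion
\[
F_i(u,v)=\sum_\chi c_{i,\chi}\,\chi(u)\,(\psi\bar\chi)(v),
\]
and the \emph{spectrum} \(\Sigma\) is the set of \(\chi\) with \(c_{i,\chi}\neq0\) for some \(i\).
\end{definition}

It is enough to check \eqref{eq:three} where \(uv(u+v)\neq0\), since the right side contains all functions in \(M\) supported on the three lines.

\begin{theorem}[Uncertainty principle]\label{thm:three}
Suppose that the spectrum \(\Sigma\) of a three-term system of width \(w\) contains a character \(\chi\) with \(\chi^2\neq1\) and \(\chi^2\neq\psi^2\). Then
\[
|\Sigma|\gg_{w,\eps}q^{\frac14-\eps}.
\]
\end{theorem}

\begin{remark}
Some condition on \(\chi\) is needed, as the solution \(\psi(u)-\psi(v)\) shows.
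\end{remark}

Let \(\rho=|\Sigma|\). We think of \(\PP\) as the vertex set of a complete graph. Each edge carries a \(\rho\)-dimensional subspace of \(M\), and each triangle gives a relation between the subspaces on its sides. If \(\rho\) is small, there are so many relations that the span of the edges between \(n\) vertices grows only linearly in \(n\). Next, the triangles through one vertex and about \(\rho^2\) random vertices identify the spaces on two edges at that vertex, modulo the span of the edges that avoid it. These two facts produce a map between two different principal series of \(\SL_2(\F_q)\) that is nearly invertible and is equivariant up to errors of rank about \(\rho^4\). Such a map cannot exist unless the errors have rank \(\gg q\).

\section{Eisenstein numbers}\label{sec:eis}
Let \(\Lambda=\Omega\OO\), and let \(E\) be the curve \(\C/\Lambda\) with coordinates \((\wp,\wp')\). For \(z\notin\Lambda\), let \(E_1(z)\) be the value at \(s=1\) of the analytic continuation of
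\[
\sum_{\omega\in\Lambda}\overline{(z+\omega)}\,|z+\omega|^{-2s}.
\]
It is an odd function on \(E\setminus\{0\}\). It equals \(\zeta(z)-c_1z-c_2\bar z\), where \(\zeta\) is the Weierstrass function and \(c_1,c_2\) are constants \cite[Chapters VI and VIII]{We}.

\subsection{Reduction modulo \(\lambda\)}
The addition theorems for \(\zeta\) and \(\wp\) give
\begin{align}
E_1(x+y)-E_1(x)-E_1(y)&=\frac{\wp'(x)-\wp'(y)}{2(\wp(x)-\wp(y))},\label{eq:add}\\
\bigl(E_1(x+y)-E_1(x)-E_1(y)\bigr)^2&=\wp(x)+\wp(y)+\wp(x+y),\label{eq:square}
\end{align}
wherever the terms are defined. For non-zero \(a\in\OO\) we also have
\begin{equation}\label{eq:fa}
E_1(az)-\bar aE_1(z)=f_a(z):=\frac1{2a}\sum_{0\neq x\in E[a]}\frac{\wp'(z)}{\wp(z)-\wp(x)} .
\end{equation}
Indeed, both sides are odd elliptic functions whose poles are simple and lie in \(E[a]\). Both have residue \(1/a\) at the non-zero points of \(E[a]\) and \(1/a-\bar a\) at the origin.

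Torsion points of order prime to \(\ell\) inject into the reduction \(\widetilde E\) of \(E\) modulo \(\lambda\), and we identify them with their images. If \(a\) is prime to \(\ell\), then \(f_a\) reduces to a rational function on \(\widetilde E\), again written \(f_a\). Its poles are simple and lie in \(E[a]\), and its residue at each non-zero point of \(E[a]\) is \(1/a\). Let \(\F_Q\) be a finite field over which \(\widetilde E\) and the action of \(\OO\) are defined, and let \(\Fr\) be the \(Q\)-power Frobenius.

\begin{lemma}\label{lem:red}
Let \(x\neq0\) be a torsion point of order prime to \(\ell\). Then \(E_1(x)\) is algebraic and \(\lambda\)-integral, and its reduction \(e(x)\in\overline\F_\ell\) satisfies \(e(\Fr\,x)=e(x)^Q\).
\end{lemma}
\begin{proof}
Choose an integer \(a\), congruent to \(1\) modulo the order of \(x\), with \(\ell\nmid a(a-1)\). Then \(x\notin E[a]\) and \(E_1(x)=f_a(x)/(1-a)\). The reduction of \(f_a\) is defined over \(\F_Q\).
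\end{proof}

The identities \eqref{eq:add}--\eqref{eq:fa} therefore hold for \(e\) at such points.

\subsection{Damerell's formula}
Let \(\qq\) have prime norm \(q\geq7\) with \(\ell\nmid q(q-1)\). Choose \(z_0\in\qq^{-1}\setminus\OO\) that is a unit at the primes above \(\ell\), and put \(x_0=\Omega z_0\). Then \(c\mapsto cx_0\) identifies \(\F_q=\OO/\qq\) with \(E[\qq]\). We define a set \(G\) of characters of \(\F_q^\times\) by
\begin{equation}\label{eq:G}
e(cx_0)=\sum_{\chi\in G}e_\chi\,\chi(c),\qquad e_\chi\neq0,\qquad c\in\F_q^\times .
\end{equation}

\begin{proposition}\label{prop:dam}
The numbers \(L(1,\theta)/\Omega\) with \(\theta\in\mathcal X(\qq)\) are \(\lambda\)-integral. If \(\ell\nmid h_K\), at least \(|G|\) of them are units.
\end{proposition}
\begin{proof}
Write \(\theta((\alpha))=\chi(\alpha)\bar\alpha\) for \(\alpha\) prime to \(\qq\). Then \(\chi\) is a character of \(\F_q^\times\) with \(\chi(\upsilon)=\upsilon\) for all \(\upsilon\in\OO^\times\). Each such \(\chi\) comes from exactly \(h_K\) elements of \(\mathcal X(\qq)\), which differ by characters of the class group.

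Let \(\bb\) be an integral ideal prime to \(\ell\qq\). The integral ideals in the class of \(\bb\qq\) are the \(\alpha\bb\qq\) with \(0\neq\alpha\in(\bb\qq)^{-1}\). So the contribution of this class to \(L(1,\theta)/\Omega\) is
\begin{equation}\label{eq:partial}
\frac{\theta(z_0\bb\qq)}{w_K\,\bar z_0\,\Nm(\bb\qq)}\sum_{0\neq\alpha\in(\bb\qq)^{-1}/\OO}\chi(\alpha/z_0)\,E_1(\Omega\alpha).
\end{equation}
The first factor is a unit, and the integrality follows from Lemma \ref{lem:red}.

Now suppose that \(\bar\chi\in G\). Then \(\sum_c\chi(c)E_1(cx_0)\) is a unit. As \(E_1(\upsilon z)=\bar\upsilon E_1(z)\), this forces \(\chi(\upsilon)=\upsilon\) on \(\OO^\times\), so \(\chi\) comes from some \(\theta\). The expression \eqref{eq:partial} for \(\bb=\OO\) is a unit. It equals \(h_K^{-1}\sum_\kappa\bar\kappa(\qq)L(1,\theta\kappa)/\Omega\), where \(\kappa\) runs over the characters of the class group. Hence some \(L(1,\theta\kappa)/\Omega\) is a unit. Distinct \(\chi\) give distinct Hecke characters.
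\end{proof}

\begin{remark}\label{rem:sqrt}
Let \(a\) run over non-associate prime elements, prime to \(\ell\), of norm at most \(\delta\sqrt q\). The \(f_a\) are linearly independent, and for small \(\delta\) they have fewer than \(q-1\) poles in all. So they stay independent on \(E[\qq]\setminus\{0\}\), where they lie in the span of \(G\) by \eqref{eq:fa}. This gives \(|G|\gg\sqrt q/\log q\).
\end{remark}

\section{Spans of complete subgraphs}\label{sec:span}
We now fix a three-term system of width \(w\) with \(\rho=|\Sigma|\geq1\). Let \(V\subset M\) be the span of the functions \(\chi(u)(\psi\bar\chi)(v)\) with \(\chi\in\Sigma\). For \(t\in\F_q^\times\) put
\[
a_{i,t}(u,v)=F_i(tu,v),\qquad V_t=\operatorname{span}\{a_{i,t}:i\in I\}\subset V,
\]
and put \(V_0=0\). We also set
\[
\sigma=\lceil14\rho\log q\rceil,\qquad\mu=\sigma\rho+2 .
\]

\begin{lemma}\label{lem:span}
Let \(t_1,\dots,t_\sigma\) be independent random elements of \(\F_q\), each taking every non-zero value with probability at least \(1/(q+1)\). Then \(V_{t_1}+\dots+V_{t_\sigma}=V\) with probability at least \(1-q^{-6}\).
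\end{lemma}
\begin{proof}
Let \(g\) generate \(\F_q^\times\). By the Vandermonde determinant, \(\sum_{j=0}^{\rho-1}V_{tg^j}=V\) for every \(t\neq0\). If \(U\subset V\) has codimension \(d\), summing over \(t\) gives
\[
\sum_{t\neq0}\bigl(\dim(U+V_t)-\dim U\bigr)\geq\frac{(q-1)d}{\rho}.
\]
Each new \(t_j\) therefore multiplies the expected codimension by at most \(1-1/(2\rho)\). At the end the expected codimension is at most \(\rho\exp(-\sigma/2\rho)\leq q^{-6}\).
\end{proof}

For distinct \(a=[L_a]\) and \(b=[L_b]\) in \(\PP\), put \(V_{ab}=\{f(L_a,L_b):f\in V\}\subset M\). This does not depend on the choice of \(L_a\) and \(L_b\). For \(J\subset\PP\), put
\[
M(J)=\sum_{a\in J}\partial_a+\sum_{\substack{a,b\in J\\a\neq b}}V_{ab}.
\]

\begin{proposition}[Linear growth]\label{prop:growth}
For every \(J\subset\PP\), we have \(\dim M(J)\leq2\mu(|J|+1)\).
\end{proposition}
\begin{proof}
Let \(a\neq b\), \(t\neq0\) and \(c=[tL_a+L_b]\). Substituting \((u,v)=(tL_a,L_b)\) in \eqref{eq:three} gives
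\[
a_{i,t}(L_a,L_b)\in V_{ac}+V_{cb}+\partial_a+\partial_b+\partial_c .
\]
Let \(C\) be a random set of \(\sigma\) points of \(\PP\). By Lemma \ref{lem:span} and a union bound over the pairs \((a,b)\), there is a choice of \(C\) such that
\[
V_{ab}\subset\sum_{c\in C\setminus\{a\}}V_{ac}+\sum_{c\in C\setminus\{b\}}V_{cb}+\partial_a+\partial_b+\sum_{c\in C}\partial_c
\]
for all \(a\neq b\). Hence \(\dim M(J)\leq|J|(2\sigma\rho+2)+2\sigma\).
\end{proof}

\section{The local problem at a vertex}\label{sec:local}
In this section, we study the relations that come from the triangles through one vertex. The other vertices are then parametrized by \(\F_q\).

\subsection{Generators and relations}
By \eqref{eq:three}, we can fix \(\beta_i\in\partial_u\) with
\begin{equation}\label{eq:link}
F_i(u,v)-F_{\tau i}(u,u+v)+\beta_i(u,v)\in M(\{[v],[u+v]\}).
\end{equation}
Put \(\beta_{i,t}(u,v)=\beta_i(tu,v)\). For \(J\subset\F_q\), we form the vector space
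\[
D(J)=\partial_u\oplus\bigoplus_{x\in J}V[x],
\]
where \(V[x]=\{f[x]:f\in V\}\) is a copy of \(V\). Let \(R(J)\subset D(J)\) be the span of
\[
r_{i,t,x}=a_{i,t}[x]-a_{\tau i,t}[x+t]+\beta_{i,t},\qquad i\in I,\quad t\neq0,\quad x,\,x+t\in J .
\]
We will use the following two observations.
\begin{itemize}
\item[-] A basis \((L,L')\) of the linear forms defines an \emph{evaluation map} \(D(\F_q)\to M\) by \(f[x]\mapsto f(L,L'+xL)\) and \(\beta\mapsto\beta(L,L')\). Substitute \((u,v)=(tL,L'+xL)\) in \eqref{eq:link} and use \eqref{eq:shear}. This shows that \(R(J)\) is mapped into \(M(\{[L'+xL]:x\in J\})\).
\item[-] The affine map \(x\mapsto cx+y\) of \(\F_q\) acts on \(D(\F_q)\) by \(f[x]\mapsto f(cu,v)[cx+y]\) and \(\beta\mapsto\beta(cu,v)\). It sends \(r_{i,t,x}\) to \(r_{i,ct,cx+y}\), and so \(R(J)\) to \(R(cJ+y)\).
\end{itemize}
Throughout the section, \(J_n\) is a random set of \(n\) points of \(\F_q\).

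\subsection{Removing auxiliary points}
The next lemma allows us to derive a relation with the help of a few specially placed points and to discard these points afterwards. The symmetry argument in its proof is familiar from random sampling in geometric optimization \cite{GW}.

\begin{lemma}\label{lem:remove}
Let \(n\geq2\sigma\), \(m\geq2\) and \(A'\subset A\subset\F_q\) with \(|A|\leq m\). With probability at least \(1-q^{-5}-5m^2\mu/n\),
\[
R(J_n\cup A)\cap D(J_n\cup A')=R(J_n\cup A').
\]
\end{lemma}
\begin{proof}
Let \(S(J)\) be the space of linear functionals on \(D(J)\) that vanish on \(R(J)\). The assertion is equivalent to the surjectivity of the restriction \(S(J_n\cup A)\to S(J_n\cup A')\). Enlarging \(A\), we may assume that \(|A|\geq2\).

Let \(C\) be the set of the first \(\sigma\) sample points. Let \(\mathcal E\) be the event that \(\sum_{c\in C}V_{c-x}=V\) for every \(x\in\F_q\). By Lemma \ref{lem:span}, it fails with probability at most \(q^{-5}\). Suppose that \(\mathcal E\) holds and \(J\supset C\). The relations \(r_{i,c-x,x}\) determine the values of an element of \(S(J)\) on \(V[x]\) from its values on \(D(C)\), by a rule that does not depend on \(J\). So we may regard \(S(J)\) as a subspace of \(S(C)\), which has dimension at most \(\mu\). Since each relation involves only two points,
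\begin{equation}\label{eq:pairs}
S(J)=\bigcap_{x,x'\in J}S(C\cup\{x,x'\}).
\end{equation}

Draw two more sample points \(x,x'\). There are then \(n'=n+2-\sigma\geq n/2\) samples after the first \(\sigma\). By \eqref{eq:pairs}, some \(2\mu\) or fewer of them, together with \(C\), already cut out \(S(J_n\cup\{x,x'\})\). Hence at most \(2\mu(n'-1)\) of the \(\binom{n'}2\) pairs of samples have the property that deleting them changes this space. Given \(C\), the \(n'\) samples are exchangeable, and so
\[
\Pr\bigl(\mathcal E\text{ holds and }S(J_n\cup\{x,x'\})\neq S(J_n)\bigr)\leq\frac{4\mu}{n'}\leq\frac{8\mu}n .
\]
This event is unchanged when the same affine map is applied to all the samples, and the affine group is doubly transitive. Its probability is therefore the same for all fixed \(x\neq x'\), and it is at most \(10\mu/n\).

We apply this to every pair of points in \(A\). With the stated probability, \(\mathcal E\) holds and \(S(J_n\cup\{x,x'\})=S(J_n)\) for all these pairs. Then \eqref{eq:pairs} gives \(S(J_n\cup A)=S(J_n)\), and \(S(J_n\cup A')\) lies between these two spaces.
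\end{proof}

\subsection{Rigidity}
Adding the relations along an arithmetic progression gives a new relation between its endpoints. We need progressions of every length up to \(q\), and these are far too long for Lemma \ref{lem:remove}. We reach them in about \(\sqrt{\log q}\) rounds. After each round we double the sample, which squares the probability of failure.

\begin{proposition}[Rigidity]\label{prop:rigid}
Let \(q\) be large in terms of \(w\). There is an \(n\ll_\eps\rho^2q^\eps\) such that, with probability at least \(1-q^{-3}\),
\[
f[0]-f[1]\in R(J_n\cup\{0,1\})\qquad\text{for all }f\in V .
\]
\end{proposition}
\begin{proof}
Let \(B=\lceil\exp\sqrt{\log q}\rceil\). We may assume that \(w\leq B<q\). Fix \(i\in I\), put \(\beta^*=\sum_{j=0}^{w-1}\beta_{\tau^ji}\), and for integers \(1\leq k\leq q\) define
\[
\xi_k=F_i[0]-F_i[wk]+k\beta^*,\qquad p_n(k)=\Pr\bigl(\xi_k\notin R(J_n\cup\{0,wk\})\bigr).
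\]
Since \(R(J)\) increases with \(J\), independence gives
\begin{equation}\label{eq:amplify}
p_{n+n'}(k)\leq p_n(k)\,p_{n'}(k).
\end{equation}

Put \(n_0=200B^4\mu\). For \(n\geq n_0\) and \(m=B+1\), the probability of failure in Lemma \ref{lem:remove} is at most \(1/(4B^2)\). We have
\[
\xi_1=\sum_{j=0}^{w-1}r_{\tau^ji,1,j}\in R(\{0,1,\dots,w\}),
\]
and removing the interior points gives \(p_{n_0}(1)\leq1/(4B^2)\). Next let \(k=k_1+\dots+k_h\leq q\) with positive integers \(k_j\) and \(h\leq B\). Then \(\xi_k\) is the sum over \(j\) of the translates of \(\xi_{k_j}\) by \(w(k_1+\dots+k_{j-1})\). These involve at most \(B+1\) points. By translation invariance and Lemma \ref{lem:remove},
\begin{equation}\label{eq:concat}
p_n(k)\leq p_n(k_1)+\dots+p_n(k_h)+\frac1{4B^2},\qquad n\geq n_0 .
\end{equation}

We claim that
\[
p_{2^jn_0}(k)\leq\frac1{4B^2}\qquad\text{for }k\leq\min(B^j,q).
\]
This was shown for \(j=0\). Assume it for \(j\), and let \(k\leq\min(B^{j+1},q)\). Then \(k\) is a sum of at most \(B\) positive integers not exceeding \(B^j\). So \eqref{eq:concat} gives \(p_{2^jn_0}(k)\leq1/(2B)\), and \eqref{eq:amplify} gives the claim for \(j+1\).

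Take \(j=\lceil\sqrt{\log q}\rceil\), so that \(B^j\geq q\), and \(n=\lceil5\log q\rceil2^jn_0\). Then \(n\ll_\eps\rho^2q^\eps\). By \eqref{eq:amplify}, \(p_n(k)\leq q^{-5}\) for all \(k\leq q\).

Given \(t\in\F_q^\times\), choose \(1\leq k<q\) with \(wkt=1\) in \(\F_q\). Since \(\xi_q=q\beta^*\) and \(q\neq0\) in \(\kk\), the element
\[
F_i[0]-F_i[wk]=\xi_k-kq^{-1}\xi_q
\]
lies in \(R(J_n\cup\{0,wk\})\) with probability at least \(1-2q^{-5}\). Applying \(x\mapsto tx\), we see that \(a_{i,t}[0]-a_{i,t}[1]\) lies in \(R(J_n\cup\{0,1\})\) with the same probability. Some \(\rho\) of the \(a_{i,t}\) form a basis of \(V\), and a union bound over these finishes the proof.
\end{proof}

\section{Lower bound for the spectrum}\label{sec:spectrum}
Let \(\chi\in\Sigma\) satisfy \(\chi^2\neq1,\psi^2\), and put \(\chi'=\psi\bar\chi\). Let \(d\) be the dimension of the subspace of \(M\) spanned by
\[
h_t=\chi(u+tv)\bigl(\chi'(-tv)-\chi'(u)\bigr),\qquad t\in\F_q^\times .
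\]
We bound \(d\) from above and from below.

\begin{proposition}\label{prop:upper}
For \(q\) large in terms of \(w\), we have \(d\ll_\eps\rho^4q^\eps\).
\end{proposition}
\begin{proof}
Take \(n\) as in Proposition \ref{prop:rigid}, and let \(J\) be a random set of \(n\) points of \(\PP\). For a given \(t\), consider the evaluation map for the basis \(L=u+tv\), \(L'=-tv\). The points \(0,1\in\F_q\) correspond to \([v],[u]\in\PP\), and for \(f=\chi(u)\chi'(v)\) the element \(f[0]-f[1]\) is mapped to \(h_t\).

The probability that \([L]\in J\) is at most \(n/(q+1)\). Conditionally on \([L]\notin J\), the set \(J\) corresponds to a random set of \(n\) points of \(\F_q\). By Proposition \ref{prop:rigid},
\[
\Pr\bigl(h_t\notin M(J\cup\{[u],[v]\})\bigr)\leq\frac n{q+1}+q^{-3}.
\]
So there is a choice of \(J\) for which at most \(n+1\) of the \(h_t\) lie outside this space. Proposition \ref{prop:growth} gives \(d\leq2\mu(n+3)+n+1\).
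\end{proof}

For the lower bound we pass from an almost equivariant operator to its graph, as Kazhdan and Polishchuk do in \cite{KaPo}. That an almost invariant subspace lies within a linear distance of an invariant one is a theorem of Polishchuk and Ryan \cite{PR}. We include a short proof in the form that we use. For subspaces \(U,H\) of a finite-dimensional space, write
\[
\Delta(U,H)=\dim U+\dim H-2\dim(U\cap H).
\]

\begin{lemma}\label{lem:almost}
Let \(H\) be a subspace of a finite-dimensional representation of a finite group, with \(\Delta(H,gH)\leq\delta\) for all \(g\). Then there is an invariant subspace \(U\) with \(\Delta(U,H)\leq\delta\).
\end{lemma}
\begin{proof}
Let \(\Psi(U)\) be the average of \(\Delta(U,gH)\) over \(g\). Since
\[
\dim((U+U')\cap gH)+\dim(U\cap U'\cap gH)\geq\dim(U\cap gH)+\dim(U'\cap gH),
\]
we have \(\Psi(U+U')+\Psi(U\cap U')\leq\Psi(U)+\Psi(U')\). So a sum of minimizers of \(\Psi\) is a minimizer. The largest minimizer \(U\) is invariant, because \(\Psi\) is. Then \(\Delta(U,H)=\Psi(U)\leq\Psi(H)\leq\delta\).
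\end{proof}

\begin{proposition}\label{prop:lower}
We have \(d\geq(q-29)/12\).
\end{proposition}
\begin{proof}
The group \(\SL_2(\F_q)\) acts on \(M\) and on linear forms by substitution. Let \(M'\) be the representation spanned by symbols \(\langle L\rangle\), for non-zero linear forms \(L\), subject to \(\langle cL\rangle=(\chi\bar\chi')(c)\langle L\rangle\). It has dimension \(q+1\). For \([Z]\in\PP\), define \(T_Z:M'\to M\) by
\[
T_Z\langle L\rangle=\bar\chi'\bigl(\det(L,Z)\bigr)\,\chi(L)\,\chi'(Z),
\]
the determinant being taken in the basis \(u,v\). Then \(gT_Zg^{-1}=T_{gZ}\), and
\[
(T_v-T_u)\langle u+tv\rangle=\bar\chi'(-t)\,h_t,\qquad t\neq0 .
\]
So \(T_v-T_u\) has rank at most \(\eta=d+2\). The stabilizer of \([v]\) is transitive on the other points of \(\PP\). Hence \(T_v-gT_vg^{-1}\) has rank at most \(\eta\) for every \(g\).

On the line \(v=1\), the functions \(T_v\langle u+tv\rangle\) with \(t\in\F_q\) are the additive translates of \(\chi\). The Gauss sums of \(\chi\neq1\) are non-zero, since \(q\neq0\) in \(\kk\). So these translates span a space of dimension \(q-1\), and \(\dim\ker T_v\leq2\).

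Let \(H\subset M'\oplus M\) be the graph of \(T_v\). Then \(\Delta(H,gH)\leq2\eta\), and Lemma \ref{lem:almost} gives an invariant \(U\) with \(\Delta(U,H)\leq2\eta\). It satisfies
\[
\dim U\geq q+1-2\eta,\qquad\dim(U\cap M')\leq2\eta+2,\qquad\dim(U\cap M)\leq2\eta .
\]
The quotient of \(U\) by \((U\cap M')\oplus(U\cap M)\) is a subquotient of both \(M'\) and \(M\), of dimension at least \(q-1-6\eta\).

Suppose that \(6\eta+2<(q-1)/2\). A non-trivial character of the upper unipotent subgroup has \((q-1)/2\) conjugates under the diagonal torus. So this subgroup acts trivially in any representation of smaller dimension, and then so does \(\SL_2(\F_q)\). The remaining composition factors of \(M'\) and \(M\) are therefore trivial. As the dimensions agree, \(M'\) and \(M\) have the same composition factors, and they are isomorphic as representations of the diagonal torus.

Each of \(M'\) and \(M\) is a sum of \(q+1\) lines permuted by the torus. Two lines are fixed. The others form two orbits with stabilizer \(\{\pm1\}\), and \(-1\) acts by \(\psi(-1)\) in both representations. The characters on the fixed lines are \((\chi\bar\chi')^{\pm1}\) for \(M'\) and \(\psi^{\pm1}\) for \(M\). It follows that \(\chi^2\bar\psi=\psi^{\pm1}\), contrary to the choice of \(\chi\). Thus \(6d+14\geq(q-1)/2\).
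\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
For large \(q\), Propositions \ref{prop:upper} and \ref{prop:lower} give \(q\ll_\eps\rho^4q^\eps\). For bounded \(q\) it is enough that \(\rho\geq1\).
\end{proof}

\section{Bianchi modular symbols}
Let \(\nu\in\OO\) be a product of pairwise non-associate prime elements, possibly empty. By a divisor \(\delta\) of \(\nu\) we mean a subproduct. In this section \(\ell\) is any odd prime not dividing \(|(\OO/\nu)^\times|\). Let \(\Gamma_1(\nu)\subset\Gamma_0(\nu)\subset\SL_2(\OO)\) be the usual subgroups.

A \emph{modular symbol} of level \(\nu\) is a \(\Gamma_0(\nu)\)-invariant function \(\Phi:\PP^1(K)^2\to\overline\F_\ell\) with \(\Phi\{x,y\}+\Phi\{y,z\}=\Phi\{x,z\}\). Its cohomology class is the homomorphism \(\omega(g)=\Phi\{x,gx\}\) on \(\Gamma_0(\nu)\). This does not depend on \(x\), and it vanishes on unipotent elements. An Atkin--Lehner matrix for \(\delta\) is a matrix \(\left(\begin{smallmatrix}\delta a&b\\\nu c&\delta d\end{smallmatrix}\right)\) of determinant \(\delta\), with \(a,b,c,d\in\OO\). Any two of these differ by an element of \(\Gamma_0(\nu)\).

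\begin{theorem}\label{thm:bianchi}
Suppose that the Atkin--Lehner matrices act on \(\Phi\) by signs, and that \(\omega\) is non-zero on \(\Gamma_1(\nu)\). Let \(\eps>0\). Then for all prime elements \(\pi\) of prime norm \(q\not\equiv1\pmod\ell\), outside a set of density zero, there are at least \(q^{1/4-\eps}\) pairs \((\delta,\chi)\) with
\[
\sum_{m\in(\OO/\delta\pi)^\times}\chi(m)\,\Phi\left\{\frac m{\delta\pi},\infty\right\}\neq0 .
\]
Here \(\delta\mid\nu\), and \(\chi\) is a character of \((\OO/\delta\pi)^\times\) that is non-trivial on \((\OO/\pi)^\times\).
\end{theorem}

Theorem \ref{thm:B} is the case \(\nu=1\). We first show that the symbols with denominator \(\pi\) are not all equal. As in \cite{AS}, this comes from primes in arithmetic progressions.

\begin{lemma}\label{lem:nonconst}
For all prime elements \(\pi\) outside a set of density zero, the function \(m\mapsto\Phi\{m/\pi,\infty\}\) on \((\OO/\pi)^\times\) is not constant.
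\end{lemma}
\begin{proof}
Let \(g\in\Gamma_0(\nu)\) have bottom row \((\nu c,d)\). Multiplying by a unipotent element, we may assume that \(d\neq0\). Let \(c'\equiv c\pmod d\) be a prime element not dividing \(\nu d\), and let \(\pi\equiv d\pmod{\nu c'}\). Multiplying \(g\) on the right by two unipotent elements of \(\Gamma_0(\nu)\), we change its bottom row first to \((\nu c',d)\) and then to \((\nu c',\pi)\). Hence \(\omega(g)=\Phi\{0,m/\pi\}\) for some \(m\) prime to \(\pi\).

Prime elements are equidistributed in invertible residue classes. Among those \(\pi\equiv d\pmod\nu\), the proportion that avoid the class of \(d\) modulo each of finitely many non-associate \(c'\) is \(\prod(1-1/(\Nm c'-1))\). This can be made arbitrarily small, because \(\sum1/\Nm c'\) diverges. So \(\omega(g)\) is a value of \(m\mapsto\Phi\{0,m/\pi\}\) for almost all \(\pi\equiv d\pmod\nu\).

For each class in \((\OO/\nu)^\times\), choose \(g\) with \(d\) in that class. Apply the above to \(g\) and to \(gg_1\), where \(g_1\in\Gamma_1(\nu)\) has \(\omega(g_1)\neq0\). This gives two different values.
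\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bianchi}]
Put \(N=\Nm\nu\), and let \(\pi\) be as in Lemma \ref{lem:nonconst}, with \(q\) large. For \(\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)\), put
\[
[c:d]=\Phi\{\pi b/d,\pi a/c\}.
\]
The symbol \(\Phi\{\pi x,\pi y\}\) is invariant under \(\Gamma_0(Nq)\subset\SL_2(\Z)\). So \([c:d]\) depends only on the point \((c:d)\) of \(\PP^1(\Z/N)\times\PP^1(\F_q)\). Inserting the cusp \(\pi(a+b)/(c+d)\) gives Manin's relation
\[
[c:d]=[c:c+d]+[c+d:d].
\]
For \(i\in\PP^1(\Z/N)\) and \(uv\neq0\), let \(F_i(u,v)\) be the value of \([c:d]\) at the point \((i,(u:v))\). This is a three-term system with \(\psi=1\) and \(\tau(c:d)=(c:c+d)\). Its width divides \(N\).

We express \(F_i\) through twisted periods. Suppose that \(q\nmid c\), and let \(\delta\) be the product of the prime factors of \(\nu\) that do not divide \(c\). Choose \(y,z\in\OO\) with \(\delta\pi az-cy=1\). The Atkin--Lehner matrix \(\left(\begin{smallmatrix}\delta\pi a&y\\\delta c&\delta z\end{smallmatrix}\right)\) sends \(\infty\) to \(\pi a/c\) and \(m/(\delta\pi)\) to \(\pi b/d\), where \(m=\delta\pi zb-yd\). Hence
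\begin{equation}\label{eq:AL}
[c:d]=\pm\,\Phi\{m/(\delta\pi),\infty\},\qquad cm\equiv d\pmod{\delta\pi}.
\end{equation}
The divisor \(\delta\), the sign and the class of \(m\) modulo \(\delta\) depend only on \(i\), while \(m\equiv v/u\pmod\pi\).

For \(i=(0:1)\) we have \(\delta=1\), so \(\Sigma\) contains a non-trivial character by Lemma \ref{lem:nonconst}. Suppose that \(\Sigma\subset\{1,\chi_2\}\), where \(\chi_2\) is the quadratic character. Manin's relation then says that
\[
c_{i,\chi_2}\,\chi_2(v)-c_{\tau i,\chi_2}\,\chi_2(1+v)-c_{i',\chi_2}\,\chi_2(v(1+v))
\]
is constant for \(v\neq0,-1\). The pair \((\chi_2(v),\chi_2(1+v))\) takes all four values, and \(\ell\) is odd. So every \(c_{i,\chi_2}\) vanishes, which is a contradiction. Theorem \ref{thm:three} therefore applies and gives \(|\Sigma|\gg_N q^{1/4-\eps/2}\).

Let \(\chi\neq1\) lie in \(\Sigma\). By \eqref{eq:AL}, there are a divisor \(\delta\) and a class modulo \(\delta\) such that the sum of \(\chi(m)\Phi\{m/(\delta\pi),\infty\}\), over the residues \(m\) modulo \(\delta\pi\) in this class, is non-zero. Since \(\delta\) is squarefree, cancelling common factors makes the class invertible. Expanding its indicator function in characters of \((\OO/\delta)^\times\), we obtain a pair as in the theorem whose component at \(\pi\) is \(\chi\).
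\end{proof}

\begin{remark}
If \(\Phi\) is the reduction of the symbol of a newform of weight two, the sums in Theorem \ref{thm:bianchi} are, up to the usual elementary factors, the reductions of its normalized twisted central values. See \cite{CW} and \cite{Na}.
\end{remark}

\section{Products of Eisenstein numbers}
We return to the setting of Section \ref{sec:eis}. In this section, we show that the product set \(G\cdot G\) is large. We do this by finding many independent products \(f_af_b\) with few poles in all. Their residues are Eisenstein numbers of the auxiliary conductor \(a\), which we are free to choose. Let \(\gamma=\frac12\), or \(\gamma=1\) if the generalized Riemann hypothesis is assumed.

\subsection{Auxiliary conductors}
Let \(\mathcal P\) be the set of primes \(p\) that are norms of elements of \(\OO\) and satisfy \(\ell\nmid p(p-1)\). It has positive density, since prime elements congruent to \(2\) modulo \(\ell\) have norm congruent to \(4\), and \(\ell\geq5\). For \(p\in\mathcal P\), fix \(\varpi_p\in\OO\) of norm \(p\).

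Let \(P\) be large. We call \(a=\varpi_p\varpi_{p'}\) \emph{admissible} if
\begin{itemize}
\item[-] \(p,p'\in\mathcal P\), with \(P/8<p\leq P/4\) and \(P/2<p'\leq P\);
\item[-] the order of \(Q^{\phi(p-1)}\) modulo \(p'-1\) is at least \(P^{\gamma-\eps}\).
\end{itemize}
By Lemma \ref{lem:order}, proved in the last section, the set \(\mathcal A\) of admissible elements satisfies
\begin{equation}\label{eq:Asize}
|\mathcal A|\asymp P^2/\log^2P .
\end{equation}
Let \(E[a]^*\) be the set of generators of the \(\OO\)-module \(E[a]\). Let \(W_a\) be the space of functions on \(E[a]^*\) spanned by \(x\mapsto e(bx)\) for \(b\in(\OO/a)^\times\). The next proof combines a count of zeros with conjugation by Frobenius. Both devices appear in Sinnott's method \cite{Si}.

\begin{proposition}\label{prop:aux}
For \(a\in\mathcal A\), we have \(\dim W_a\gg P^{1+\gamma-2\eps}\).
\end{proposition}
\begin{proof}
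Fix generators \(x\) of \(E[\varpi_p]\) and \(x'\) of \(E[\varpi_{p'}]\). The group \((\OO/a)^\times=\F_p^\times\times\F_{p'}^\times\) has order prime to \(\ell\). So \(\dim W_a\) is the number of pairs of characters \((\chi,\chi')\) with
\[
S(\chi,\chi')=\sum_{c\in\F_p^\times}\sum_{c'\in\F_{p'}^\times}\chi(c)\chi'(c')\,e(cx+c'x')\neq0 .
\]
For \(\chi\neq1\), consider the function \(e^\chi(y)=\sum_c\chi(c)e(cx+y)\) on \(E[\varpi_{p'}]\setminus\{0\}\). By \eqref{eq:add}, it is the restriction of the rational function
\[
\sum_{c\in\F_p^\times}\chi(c)\left(e(cx)+\frac{\wp'(cx)-\wp'(y)}{2(\wp(cx)-\wp(y))}\right).
\]
The term with index \(c\) has simple poles at \(y=-cx\) and \(y=0\), and no others. A non-trivial linear combination of these \(p-2\) rational functions is therefore non-zero and has at most \(p<p'-1\) zeros. So the \(e^\chi\) are linearly independent.

By the divisor bound, only \(o(P)\) characters of \(\F_{p'}^\times\) have order less than \(P^{1-\eps}\). Hence only \(o(P)\) of the \(e^\chi\) lie in their span. For each of the remaining \(\gg P\) characters \(\chi\), there is a \(\chi'\) of order \(n\geq P^{1-\eps}\) with \(S(\chi,\chi')\neq0\).

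Frobenius acts on \(E[a]\) as multiplication by an element of \((\OO/a)^\times\). By Lemma \ref{lem:red}, \(S(\chi,\chi')^Q\) is a non-zero multiple of \(S(\chi^Q,\chi'^Q)\). Put \(Q_1=Q^{\phi(p-1)}\). Then \(\chi^{Q_1}=\chi\), and so \(S(\chi,\chi'^{Q_1^j})\neq0\) for all \(j\geq0\). The kernel of \((\Z/(p'-1))^\times\to(\Z/n)^\times\) has at most \((p'-1)/n\leq P^\eps\) elements. So the order of \(Q_1\) modulo \(n\) is at least \(P^{\gamma-2\eps}\), and each of our \(\chi\) occurs in at least that many pairs.
\end{proof}

\subsection{The product set}
\begin{proposition}\label{prop:product}
For large \(q\), the set \(G\) of \eqref{eq:G} satisfies \(|G\cdot G|\gg q^{\frac{3+\gamma}4-\eps}\).
\end{proposition}
\begin{proof}
There is a constant \(C_0\geq1\) such that, for \(a\in\mathcal A\), every class in \((\OO/a)^\times\) has a representative in
\[
\mathcal B=\{b\in\OO:\ b\text{ prime to }\ell,\ \Nm b\leq C_0P^2\}.
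\]
Note that \(\mathcal A\subset\mathcal B\) and \(\sum_{b\in\mathcal B}\Nm b\ll P^4\). We take \(P\) to be a small constant times \(q^{1/4}\), so that
\begin{equation}\label{eq:poles}
2\sum_{b\in\mathcal B}\Nm b<q-1 .
\end{equation}
In particular, the elements of \(\mathcal B\) are prime to \(\qq\).

For \(a\in\mathcal A\), let \(\mathcal B_a\) be the set of \(b\in\mathcal B\) that are prime to \(a\) and are divisible by no element of \(\mathcal A\). Each element of \(\mathcal A\) has \(O(1)\) multiples in \(\mathcal B\). By \eqref{eq:Asize}, \(\mathcal B_a\) represents at least half of the classes in \((\OO/a)^\times\). Choose a set of classes \(b\) for which the functions \(e(bx)\) form a basis of \(W_a\). Every translate of this set has the same property, and by averaging some translate has at least half of its classes represented in \(\mathcal B_a\). As \(f_b(x)=e(bx)-\bar b\,e(x)\), the restrictions to \(E[a]^*\) of the \(f_b\) with \(b\in\mathcal B_a\) span a space of dimension at least \(\frac12\dim W_a-1\).

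Let \(U\) be the space of rational functions on \(\widetilde E\) spanned by the products \(f_af_b\) with \(a\in\mathcal A\) and \(b\in\mathcal B_a\). Such a product has residue \(f_b(x)/a\) at \(x\in E[a]^*\). It is regular on \(E[a']^*\) for every other \(a'\in\mathcal A\), because \(a'\) divides neither \(a\) nor \(b\). Taking residues, and using \eqref{eq:Asize} and Proposition \ref{prop:aux}, we get
\[
\dim U\geq\sum_{a\in\mathcal A}\left(\tfrac12\dim W_a-1\right)\gg P^{3+\gamma-3\eps}.
\]

The poles of an element of \(U\) have order at most two and lie in \(\bigcup_{b\in\mathcal B}E[b]\). By \eqref{eq:poles}, restriction to \(E[\qq]\setminus\{0\}\) is injective on \(U\). By \eqref{eq:fa}, each \(f_b\) with \(b\in\mathcal B\) restricts to an element of the span of \(G\). So \(U\) embeds in the span of \(G\cdot G\).
\end{proof}

\section{Non-vanishing of the Hecke \(L\)-values}
By Proposition \ref{prop:dam}, Theorem \ref{thm:A} is a consequence of the next statement, taken with \(\gamma=\frac12\) and with \(\gamma=1\).

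\begin{theorem}
For large \(q\) with \(\ell\nmid q(q-1)\), we have \(|G|\gg q^{\frac{4+\gamma}8-\eps}\).
\end{theorem}
\begin{proof}
For \(c\in\F_q^\times\), write \(e(c)\) for \(e(cx_0)\), and put \(t(c)=\frac12(\wp(cx_0)-e(c)^2)\). Expanding \eqref{eq:square} gives
\begin{equation}\label{eq:product}
e(u)e(v)-e(u)e(u+v)-e(u+v)e(v)=t(u)+t(v)+t(u+v)
\end{equation}
whenever \(uv(u+v)\neq0\). For \(\psi\in G\cdot G\), the part of \(e(u)e(v)\) that is homogeneous of degree \(\psi\) is
\[
F_\psi(u,v)=\sum_{\chi\in\Sigma_\psi}e_\chi\,e_{\psi\bar\chi}\,\chi(u)(\psi\bar\chi)(v),\qquad\Sigma_\psi=\{\chi\in G:\psi\bar\chi\in G\}.
\]
The corresponding part of the right side of \eqref{eq:product} is a multiple of \(\psi(u)+\psi(v)+\psi(u+v)\). So \(F_\psi\) alone is a three-term system of width one, with non-empty spectrum \(\Sigma_\psi\).

If some \(\chi\in\Sigma_\psi\) has \(\chi^2=1\) or \(\chi^2=\psi^2\), then \(\psi\) is the product of an element of \(G\) and a character of order at most two. This happens for at most \(2|G|\) characters \(\psi\). Theorem \ref{thm:three} applies to all the others, and so
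\[
|G|^2=\sum_{\psi\in G\cdot G}|\Sigma_\psi|\gg\bigl(|G\cdot G|-2|G|\bigr)\,q^{\frac14-\eps}.
\]
Hence either \(|G|\geq\frac14|G\cdot G|\) or \(|G|^2\gg|G\cdot G|\,q^{1/4-\eps}\). In both cases the claim follows from Proposition \ref{prop:product}.
\end{proof}

It remains to justify \eqref{eq:Asize}.

\section{A multiplicative order}
We use the following results of Kurlberg and Pomerance \cite[Theorem 2 and Section 3]{KuPo}. For all primes \(p\) outside a set of relative density zero:
\begin{itemize}
\item[-] if \(\ell\nmid p-1\), the order of \(\ell\) modulo \(p-1\) is at least \(p^{1/2}\), and under the generalized Riemann hypothesis it is at least \(p^{1-\eps}\) for any fixed \(\eps>0\);
\item[-] \(p-1\) has fewer than \(2\log\log p\) distinct prime factors, and the quotient of \(p-1\) by their product is less than \(\log p\).
\end{itemize}

\begin{lemma}\label{lem:order}
Uniformly for integers \(1\leq m\leq P^2\), the order of \(\ell^m\) modulo \(p'-1\) is at least \(P^{\gamma-\eps}\) for all but \(o(P/\log P)\) of the primes \(P/2<p'\leq P\) with \(\ell\nmid p'-1\).
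\end{lemma}
\begin{proof}
Put \(z=P^{\eps/(4\log\log P)}\). The number of integers \(n\leq P\) with a prime factor \(r\) such that \(\gcd(r-1,m)>z\) is at most
\[
\sum_{\substack{d\mid m\\d>z}}\ \sum_{1\leq j\leq P}\frac P{jd+1}\ll\frac{P\log P}{z^{1/2}}\prod_{\substack{t\mid m\\t\text{ prime}}}\bigl(1-t^{-1/2}\bigr)^{-1}.
\]
Since \(m\) has \(O(\log P)\) prime factors, the product is \(\exp(O(\sqrt{\log P}))\). So the whole expression is \(o(P/\log P)\), and we may assume that \(n=p'-1\) has no such prime factor. We may also assume that \(p'\) has the two properties quoted above, with \(\eps/4\) in place of \(\eps\). Then
\[
\gcd(\phi(n),m)\leq\log P\prod_{r\mid n}\gcd(r-1,m)\leq P^{\eps/2}\log P .
\]
The order of \(\ell^m\) modulo \(n\) is at least the order of \(\ell\) divided by \(\gcd(\phi(n),m)\), and the lemma follows.
\end{proof}

Applying the lemma for each \(p\in\mathcal P\) in \((P/8,P/4]\), with \(m\) defined by \(\ell^m=Q^{\phi(p-1)}\), gives \eqref{eq:Asize}.

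\end{document}
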